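\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Ex}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{notat}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Log-concavity in the genus]{Log-concavity in the genus of Hurwitz numbers and of $\psi$-class intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove inequalities between intersection numbers on moduli spaces of curves of three consecutive genera. The Witten--Kontsevich $n$-point functions are log-concave in the genus at every positive argument, with explicit two-sided bounds. The coefficients of the genus expansion of connected simple Hurwitz numbers, or equivalently the ELSV integrals, are log-concave in all genera once the largest of the $n$ parts of the profile exceeds a constant multiple of $n^6$. For an arbitrary profile they are log-concave from genus $O(n^2)$ on. The stronger property of real-rootedness fails for every $n\geq 2$.
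\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main goal}
Quasi-polynomiality, topological recursion and the ELSV and Johnson--Pandharipande--Tseng formulas, whose logical relations are worked out in~\cite{DLPS}, describe how a Hurwitz number of a given genus depends on the ramification profile. Our goal is to understand the dependence on the genus.

Let $\mu=(\mu_1\geq\dots\geq\mu_n)$ be a partition of $d$. Denote by $h_{g,\mu}$ the connected Hurwitz number of genus $g$ with profile $\mu$ over infinity, labelled poles, and $b=2g-2+d+n$ simple branch points. This is the case $r=1$ of~\cite{DLPS}. Put $a_g(\mu)=h_{g,\mu}/b!$. The ELSV formula~\cite{ELSV} states that
\begin{equation}\label{ELSV}
a_g(\mu)=\prod_{i=1}^n\frac{\mu_i^{\mu_i}}{\mu_i!}\cdot P_g(\mu),\qquad
P_g(\mu)=\int_{\Mb_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_{i=1}^n(1-\mu_i\psi_i)} .
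\end{equation}
The top degree part of $P_g$ is the Witten--Kontsevich $n$-point function
\[
F_g(x)=\int_{\Mb_{g,n}}\frac{1}{\prod_{i=1}^n(1-x_i\psi_i)} .
\]
For all $n\geq1$ we have $P_0(x)=F_0(x)=(x_1+\dots+x_n)^{n-3}$; for $n=1,2$ this is the usual convention.

\begin{teo}\label{ThPsi}
For all $n\geq 1$, $g\geq 1$ and $x\in\R_{>0}^n$,
\[
\frac{g+n}{g+n-1}\ \leq\ \frac{F_g(x)^2}{F_{g-1}(x)\,F_{g+1}(x)}\ \leq\ \frac{g+1}{g}.
\]
The second inequality is strict for $n\geq 2$.
\end{teo}

\begin{teo}\label{ThMain}
There is an absolute constant $C\geq1$ such that, for $d\geq2$ and $g\geq 1$, the inequality
\begin{equation}\label{LC}
a_g(\mu)^2>a_{g-1}(\mu)\,a_{g+1}(\mu)
\end{equation}
holds in each of the following two cases:
\begin{enumerate}
\item[i)] $g\geq Cn^2$;
\item[ii)] $\mu_1>4(g+1)(g+2)(g+n)$.
\end{enumerate}
Consequently, \eqref{LC} holds in every genus if $\mu_1\geq 48C^3n^6$, and for each $n$ it holds for all but finitely many pairs $(g,\mu)$.
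\end{teo}

By~\eqref{ELSV}, the same statement holds for the Hodge integrals $P_g(\mu)$. Case~i) is uniform in the degree and in the sizes of the parts. Case~ii) places no condition on $\mu_2,\dots,\mu_n$.

Log-concavity in combinatorics is often a consequence of real-rootedness. That explanation is not available here.

\begin{prop}\label{PrRoots}
For $n=1$ the entire function $\sum_g a_g(\mu)w^g$ has only real zeros. For $n\geq2$, any partition $x$ with $n$ parts, and all large integers $K$, the function $\sum_g a_g(Kx)w^g$ has a non-real zero.
\end{prop}

We expect \eqref{LC} to hold for all $g\geq1$ and all $\mu$ with $d\geq2$, and also for orbifold Hurwitz numbers. We have not proved this. Theorem~\ref{ThMain} leaves open the profiles with many short parts in genus below $Cn^2$, and it does not treat $r\geq2$. The constant $C$ comes from a compactness argument and is not computed.

\subsection{The known facts about the dependence on the genus}

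Let us list the earlier results that are closest to ours.
\begin{enumerate}
\item[Fact 1:] \emph{(Closed formulas)} Okounkov~\cite{Ok02} and Buryak~\cite{Bur} expressed the sum of the $F_g$ over all genera through $n$-dimensional integrals. Double Hurwitz numbers summed over all genera are computed by commuting operators on the semi-infinite wedge space~\cite{OP06,Joh}.
\item[Fact 2:] \emph{(Asymptotics)} The large genus behaviour is known for Hurwitz numbers of fixed degree~\cite{DYZ} and for $\psi$-class intersection numbers~\cite{Agg}. These results do not compare consecutive genera when the genus is small.
\item[Fact 3:] \emph{(Fixed genus)} The $\psi$-classes and the Hodge bundle are nef. This gives inequalities between intersection numbers on a single space $\Mb_{g,n}$; see for example~\cite{LX}.
\item[Fact 4:] \emph{(Genus distributions)} Gross, Robbins and Tucker~\cite{GRT} conjectured that the embeddings of a graph are log-concave in the genus. Mohar~\cite{Moh} disproved this. For certain products of permutations involving a full cycle, Stanley~\cite{Sta} obtained log-concavity from the location of zeros.
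\end{enumerate}

Our tool is a formula for the genus series of Hurwitz numbers as an integral over a convex polytope (Proposition~\ref{PrInt}). It is a relative of the formulas in Fact~1, and the contribution of this paper is the inequalities rather than the formula. Its proof adapts the Harder--Narasimhan factorization in a quantum torus, which is due to Reineke~\cite{Rei}. The inequalities then follow by two routes:
\begin{align*}
&\text{(Polytope formula) AND (Borell's inequality)}\ \Longrightarrow\ \text{(Theorem~\ref{ThPsi})}\\
&\text{(Theorem~\ref{ThPsi}) AND (Nefness)}\ \Longrightarrow\ \text{(Theorem~\ref{ThMain}, case ii)}\\
&\text{(Polytope formula) AND (Exponential tilting)}\ \Longrightarrow\ \text{(Theorem~\ref{ThMain}, case i)}
\end{align*}

\subsection{Organization of the paper}
Section~\ref{WEDGE} fixes the operator formalism. Section~\ref{POLYTOPE} contains the polytope formula and two of its consequences. In Section~\ref{PSI} we prove Theorem~\ref{ThPsi} and Proposition~\ref{PrRoots}. The two cases of Theorem~\ref{ThMain} are proved in Sections~\ref{LARGE} and~\ref{LONG}.

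\section{Semi-infinite wedge formalism}\label{WEDGE}

We use the operators $\cE_a(z)$ and $\alpha_1=\cE_1(0)$ of Okounkov and Pandharipande~\cite{OP06}, in the normalization of~\cite[Section 2]{DLPS}. Put
\[
\zeta(z)=e^{z/2}-e^{-z/2},\qquad \mS(z)=\zeta(z)/z .
\]
We need the following properties. First,
\begin{equation}\label{COMM}
[\cE_a(z),\cE_{a'}(z')]=\zeta(az'-a'z)\,\cE_{a+a'}(z+z').
\end{equation}
Second, $\cE_a(z)$ lowers the energy by $a$. It annihilates the vacuum for $a>0$ and the covacuum for $a<0$. Third, $\cE_0(z)$ multiplies the vacuum by $1/\zeta(z)$.

\begin{notat}
We write $[n]=\{1,\dots,n\}$. For a vector $t$ and $I\subset[n]$ we write $t(I)=\sum_{i\in I}t_i$. The partition formed by the $\mu_i$ with $i\in I$ is denoted by $\mu_I$. The variables $\varepsilon_1,\dots,\varepsilon_n$ commute and satisfy $\varepsilon_i^2=0$, and $\varepsilon_I=\prod_{i\in I}\varepsilon_i$. Finally,
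\[
H_\mu(u)=\sum_{g\geq0}a_g(\mu)u^{2g-2+d+n},\qquad L_\mu(u)=\sum_{g\geq0}a_g(\mu)u^{2g}.
\]
\end{notat}

Both series are entire, since $h_{g,\mu}$ grows at most exponentially in $g$. The disconnected series is the vacuum expectation $\langle e^{\alpha_1}\prod_i\cE_{-\mu_i}(u\mu_i)/\mu_i\rangle$, by~\cite{OP06} or~\cite[Section 3]{DLPS}. Passing to connected covers, we get
\begin{equation}\label{VEV}
\log\langle\Gamma\rangle=\sum_{I\neq\emptyset}\varepsilon_I\Big(\prod_{i\in I}\mu_i\Big)H_{\mu_I}(u),\qquad
\Gamma=\exp\Big(\sum_i\varepsilon_i\,e^{\alpha_1}\cE_{-\mu_i}(u\mu_i)e^{-\alpha_1}\Big).
\end{equation}

\section{The polytope formula}\label{POLYTOPE}

Fix $u>0$ and put $q=e^u$. For $I\subset[n]$ let $f(I)=q^{\mu(I)}-1$. For nonempty $J\subset[n]$ define
\[
\cP_J=\big\{t\in\R^J:\ t(J)=f(J),\ \ t(I)\geq f(I)\text{ for all }I\subset J\big\},\qquad
V_J=\int_{\cP_J}\prod_{i\in J}\frac{t_i^{\mu_i-1}}{(\mu_i-1)!}\,dt .
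\]
On a hyperplane where the sum of the coordinates is fixed, we always use the Lebesgue measure in all coordinates but one. If there is only one coordinate, this is the unit point mass.

\subsection{Factorization}

\begin{prop}\label{PrInt}
We have $H_\mu(u)=q^{-\binom d2}\,V_{[n]}\big/\big(d\,\mu_1\cdots\mu_n\big)$.
\end{prop}

For example, for $\mu=(1,1)$ the polytope is a segment of length $(q-1)^2$, and the formula gives $H_\mu=\cosh u-1$.

The proof uses the following decomposition, which is a case of the principal partition of a submodular function~\cite{Fuj}.

\begin{lem}\label{LemHN}
For each $t\in\R^I_{>0}$ there are a unique ordered partition $I=J_1\sqcup\dots\sqcup J_k$ into nonempty sets and unique numbers $0<\lambda_1<\dots<\lambda_k$ such that
\[
t|_{J_j}\in\lambda_jq^{m_j}\cP_{J_j}\quad\text{for all }j,\qquad\text{where } m_j=\mu(J_1\sqcup\dots\sqcup J_{j-1}).
\]
\end{lem}

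\begin{proof}
The function $f$ is supermodular, and $f(A\sqcup B)=f(A)+q^{\mu(A)}f(B)$.

Let $\lambda_1$ be the minimum of $t(A)/f(A)$ over nonempty $A\subset I$. The function $t-\lambda_1f$ is submodular and non-negative, so it has a largest zero $J_1$. Then $t|_{J_1}\in\lambda_1\cP_{J_1}$, and $t(B)>\lambda_1q^{\mu(J_1)}f(B)$ for every nonempty $B\subset I\setminus J_1$. Repeating the construction on $I\setminus J_1$, with $q^{\mu(J_1)}f$ in place of $f$, proves existence.

Conversely, given such a decomposition, every $A\subset I$ satisfies
\[
t(A)\geq\sum_j\lambda_jq^{m_j}f(A\cap J_j)\geq\lambda_1\sum_jq^{\mu(A\cap(J_1\sqcup\dots\sqcup J_{j-1}))}f(A\cap J_j)=\lambda_1f(A).
\]
Equality holds for $A=J_1$, and it forces $A\subset J_1$. So $\lambda_1$ and $J_1$ are the ones constructed above, and uniqueness follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PrInt}]
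\emph{Step 1: difference operators.}
Let $\sigma_k$ be the operator $\varphi(z)\mapsto\varphi(q^kz)$. Let $\mathfrak n$ be the nilpotent associative algebra of sums $\sum_{I\neq\emptyset}\varepsilon_I\varphi_I(z)\sigma_{\mu(I)}$ with $\varphi_I\in\C((z))$. Let $\mathfrak g$ be the nilpotent Lie algebra of sums
\[
\sum_{I\neq\emptyset}\varepsilon_I\sum_{a\geq a_0}c_{I,a}\,\cE_a(u\mu(I)).
\]
By~\eqref{COMM}, the assignment
\[
\varrho\big(\cE_a(uk)\big)=q^{k(a+1)/2}z^a\sigma_k
\]
reverses commutators. It therefore induces an anti-isomorphism of groups $\varrho\colon\exp\mathfrak g\to1+\mathfrak n$. Since $\varrho(\alpha_1)=z$, we obtain
\begin{equation}\label{RHOG}
\varrho(\Gamma)=e^{-z}\Big(\sum_I\varepsilon_I\,q^{-\binom{\mu(I)}2}z^{-\mu(I)}\sigma_{\mu(I)}\Big)e^{z}.
\end{equation}

\emph{Step 2: an ordered exponential.}
For $z>0$ write
\[
z^{-\mu(I)}=\int_{\R^I_{>0}}e^{-z\,t(I)}\prod_{i\in I}\frac{t_i^{\mu_i-1}}{(\mu_i-1)!}\,dt
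\]
and split the domain according to Lemma~\ref{LemHN}. On a block $J$ substitute $t=\lambda q^ms$ with $s\in\cP_J$. After integration over $s$, the block contributes
\[
q^{m\mu(J)}f(J)V_J\,\lambda^{\mu(J)-1}e^{-\lambda f(J)q^mz}\,d\lambda .
\]
We have $\binom{\mu(I)}2=\sum_j\binom{\mu(J_j)}2+\sum_jm_j\mu(J_j)$ and $e^{-z}\sigma_{\mu(J)}e^z=e^{f(J)z}\sigma_{\mu(J)}$. Hence~\eqref{RHOG} becomes
\[
\varrho(\Gamma)=\sum_{k\geq0}\int_{0<\lambda_1<\dots<\lambda_k}B(\lambda_1)\cdots B(\lambda_k)\,d\lambda_1\cdots d\lambda_k,
\]
where
\[
B(\lambda)=\sum_{J\neq\emptyset}\varepsilon_J\,q^{-\binom{\mu(J)}2}f(J)V_J\,\lambda^{\mu(J)-1}e^{(1-\lambda)f(J)z}\sigma_{\mu(J)}.
\]

\emph{Step 3: splitting at $\lambda=1$.}
The ordered exponential factors as $U'U''$, where $U'$ and $U''$ are the ordered exponentials over $(0,1)$ and $(1,\infty)$.

The coefficients of $U'$ are entire in $z$. Those of $U''-1$ are sums of integrals, over cones $1<\lambda_1<\dots<\lambda_k$, of a polynomial times $\exp(-z\sum_jc_j(\lambda_j-1))$ with all $c_j>0$. They are therefore polynomials in $1/z$ without constant term. In particular, the identity $\varrho(\Gamma)=U'U''$, proved for $z>0$, holds in $1+\mathfrak n$.

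At $z=0$ the operators $B(\lambda)$ commute, so
\[
U_0:=U'|_{z=0}=\exp\Big(\sum_{J\neq\emptyset}\varepsilon_J\,q^{-\binom{\mu(J)}2}\frac{f(J)V_J}{\mu(J)}\,\sigma_{\mu(J)}\Big).
\]
Write $\varrho(\Gamma)=(U'U_0^{-1})\,U_0\,U''$ and apply $\varrho^{-1}$. We get $\Gamma=\Gamma_-\Gamma_0\Gamma_+$, where $\log\Gamma_-$ involves only the $\cE_a$ with $a<0$, $\log\Gamma_+$ involves only those with $a>0$, and
\[
\log\Gamma_0=\sum_{J\neq\emptyset}\varepsilon_J\,q^{-\binom{\mu(J)}2}\frac{V_J}{\mu(J)}\,\zeta(u\mu(J))\,\cE_0(u\mu(J)).
\]
Thus $\log\langle\Gamma\rangle=\log\langle\Gamma_0\rangle=\sum_J\varepsilon_Jq^{-\binom{\mu(J)}2}V_J/\mu(J)$. Comparison with~\eqref{VEV} completes the proof.
\end{proof}

\subsection{Positivity}

\begin{lem}\label{LemMom}
There is a finite, positive, symmetric, compactly supported measure $\rho$ on $\R$ such that $L_\mu(u)=\int e^{ux}\,d\rho(x)$. In particular,
\[
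a_g(\mu)=\frac1{(2g)!}\int x^{2g}\,d\rho(x).
\]
\end{lem}

\begin{proof}
Call a function of $u>0$ \emph{admissible} if it is the Laplace transform of a finite positive measure with compact support. For a bounded strictly increasing function $\varphi$ on $[0,d]$, independent of $u$, put
\[
W(m)=u\int_0^me^{u\varphi(s)}ds,\qquad
\cP[\varphi]=\{t:\ t([n])=W(d),\ t(I)\geq W(\mu(I))\text{ for all }I\}.
\]
The choice $\varphi(s)=s$ gives $\cP_{[n]}$. We claim that $u^{2-d-n}\int_{\cP[\varphi]}\prod_i t_i^{\mu_i-1}dt$ is admissible, with support bounded in terms of $d$ and $\sup|\varphi|$. For $n=1$ it equals $(W(d)/u)^{d-1}$, so the claim is clear.

For $n\geq2$, parametrize the range of $t_n$ by $t_n=W(h+\mu_n)-W(h)$ with $0\leq h\leq d-\mu_n$. On the corresponding slice, the inequality for $I\subset[n-1]$ with $m=\mu(I)$ reads
\[
t(I)\geq\max\big(W(m),\,W(m+\mu_n)-t_n\big).
\]
The maximum is the first entry for $m\leq h$ and the second for $m\geq h$. So the slice is $\cP[\varphi_h]$ for the partition $\mu_{[n-1]}$, where $\varphi_h(s)=\varphi(s)$ for $s<h$ and $\varphi_h(s)=\varphi(s+\mu_n)$ for $s\geq h$. Moreover,
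\[
\frac{t_n}{u}=\int_h^{h+\mu_n}e^{u\varphi(s)}ds,\qquad
\frac1{u^2}\frac{dt_n}{dh}=\int_{\varphi(h)}^{\varphi(h+\mu_n)}e^{us}ds
\]
are admissible. Products of admissible functions are admissible, and so are their integrals over $h$. The claim follows by induction.

By Proposition~\ref{PrInt}, $L_\mu$ is admissible. The representation extends to all $u$ by analyticity, and $\rho$ is symmetric because $L_\mu$ is even.
\end{proof}

\subsection{Regularity}

Rescaling the polytope by $q^d-1$, we rewrite Proposition~\ref{PrInt} as
\begin{equation}\label{FACT}
L_\mu(u)=\frac{d^{\,d-2}}{\prod_i\mu_i!}\;\mS(ud)^{d-1}\,u^{1-n}\,\Pi(u),\qquad
\Pi(u)=\int_{R_u}\prod_i\tau_i^{\mu_i-1}d\tau,
\end{equation}
where
\[
R_u=\Big\{\tau:\ \tau([n])=1,\quad \tau(I)\geq\frac{e^{u\mu(I)}-1}{e^{ud}-1}\ \text{ for all }I\Big\}.
\]
The point of the next lemma is that its bound does not involve the sizes of the parts.

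\begin{lem}\label{LemReg}
For $u>0$ and $\lambda\geq1$ we have $\Pi(u)\leq\Pi(\lambda u)\leq\lambda^{4n-2}\,\Pi(u)$.
\end{lem}

\begin{proof}
Put $v=ud$ and $\delta_v(x)=x-(e^{vx}-1)/(e^v-1)$ for $0\leq x\leq1$. Let $c=(\mu_1/d,\dots,\mu_n/d)$. Then
\[
R_u-c=\{y:\ y([n])=0,\ y(I)\geq-\delta_v(c(I))\text{ for all }I\}.
\]
The function $(e^{\lambda s}-1)/(e^s-1)$ increases for $s>0$, so $\delta_v\leq\delta_{\lambda v}$. This gives the first inequality.

Next, $-\delta_v''(x)=v^2e^{vx}/(e^v-1)$ and $e^{\lambda v}-1\geq e^{(\lambda-1)v}(e^v-1)$. Hence $\lambda^2\delta_v-\delta_{\lambda v}$ is concave. It vanishes at $0$ and $1$, so it is non-negative. Therefore
\[
R_{\lambda u}-c\subset\lambda^2(R_u-c).
\]
Let $p(\tau)=\prod_i\tau_i^{\mu_i-1}$, and suppose that $c+\lambda^2y\in R_{\lambda u}$. The function $s\mapsto\log p(c+sy)$ is concave on $[0,\lambda^2]$. Since $\sum_iy_i=0$ and $y_i>-c_i$, its derivative at $0$ is
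\[
\sum_i(\mu_i-1)\frac{y_i}{c_i}=-\sum_i\frac{y_i}{c_i}\leq n .
\]
Thus $p(c+\lambda^2y)\leq e^{n(\lambda^2-1)}p(c+y)$, and
\[
\Pi(\lambda u)\leq\lambda^{2(n-1)}e^{n(\lambda^2-1)}\,\Pi(u).
\]
Apply this $k$ times with $\lambda^{1/k}$ in place of $\lambda$, and let $k\to\infty$.
\end{proof}

\section{Intersection numbers of $\psi$-classes}\label{PSI}

For $x\in\R^n_{>0}$ put $X=x([n])$ and define
\begin{align*}
Z&=\Big\{y\in\R^n:\ y([n])=0,\ \ y(I)\geq-\tfrac12\,x(I)\big(X-x(I)\big)\text{ for all }I\Big\},\\
\Phi(y)&=\frac{X^3}{24}-\sum_i\frac{y_i^2}{2x_i}.
\end{align*}
The set $Z$ is a generalized permutohedron~\cite{Pos} of dimension $n-1$.

\begin{prop}\label{PrPsi}
The function $\Phi$ is concave and positive on $Z$, and
\[
F_g(x)=\frac1{X\,x_1\cdots x_n}\int_Z\frac{\Phi(y)^g}{g!}\,dy .
\]
\end{prop}

\begin{proof}
Concavity is clear. The vertices of $Z$ correspond to the orderings of $[n]$. Lay intervals of lengths $x_i$ along $[0,X]$ in the chosen order, and let $s_i$ be their midpoints. The vertex is then $y_i=x_i(s_i-X/2)$. At this point
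\[
\sum_i\frac{y_i^2}{x_i}=\int_0^X(s-X/2)^2ds-\sum_i\frac{x_i^3}{12},
\]
so $\Phi=\sum_ix_i^3/24$. By concavity, $\Phi>0$ on $Z$.

By homogeneity and continuity it suffices to prove the formula for integral $x$. The substitution $\tau_i=(\mu_i+uw_i)/d$ turns \eqref{FACT} and~\eqref{ELSV} into
\[
\sum_gP_g(\mu)u^{2g}=\frac{\mS(ud)^{d-1}}{d\,\mu_1\cdots\mu_n}\int\prod_i\Big(1+\frac{uw_i}{\mu_i}\Big)^{\mu_i-1}dw,
\]
where the domain is given by $w([n])=0$ and
\[
w(I)\geq\frac1u\Big(d\,\frac{e^{u\mu(I)}-1}{e^{ud}-1}-\mu(I)\Big)=-\tfrac12\,\mu(I)\big(d-\mu(I)\big)+O(ud^3).
\]
Set $\mu=Kx$, $u=vK^{-3/2}$ and $w=K^2y$, with $v>0$ fixed and $K\to\infty$. The domain of $y$ stays bounded and converges to $Z$. We have $\mS(ud)^{d-1}\to e^{v^2X^3/24}$. Since $\sum_iy_i=0$, the integrand tends uniformly to $\exp(-v^2\sum_iy_i^2/2x_i)$. Therefore
\[
\sum_g\frac{P_g(Kx)}{K^{3g-3+n}}\,v^{2g}\ \longrightarrow\ \frac1{X\,x_1\cdots x_n}\int_Ze^{v^2\Phi(y)}dy\qquad\text{for every }v>0.
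\]
The series on the left have non-negative coefficients, so they are locally uniformly bounded on $\C$. By Vitali's theorem the convergence holds coefficientwise. Finally, $P_g(Kx)/K^{3g-3+n}\to F_g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThPsi}]
We use Borell's reverse Lyapunov inequality~\cite{Bor}: if $\Phi$ is positive and concave on a convex body in $\R^k$, then
\[
p\longmapsto\frac{\Gamma(p+k+1)}{\Gamma(p+1)}\int\Phi^p
\]
is log-concave for $p\geq0$. With $k=n-1$, Proposition~\ref{PrPsi} shows that the sequence $(g+n-1)!\,F_g(x)$ is log-concave. This is the first inequality.

By the Cauchy--Schwarz inequality, the sequence $g!\,F_g(x)$ is log-convex. It is strictly log-convex for $n\geq2$, because $\Phi$ is then not constant on $Z$. This is the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PrRoots}]
For $n=1$, Equation~\eqref{FACT} shows that $L_\mu(u)$ is proportional to $\mS(ud)^{d-1}$, whose zeros are purely imaginary.

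In general, $\sum_ga_gw^g$ has order at most $1/2$ by Lemma~\ref{LemMom}, and its coefficients are non-negative. If all its zeros are real, it equals $a_0\prod_j(1+\beta_jw)$ with $\beta_j>0$, and so $a_1^2\geq2a_0a_2$. But for $n\geq2$,
\[
\lim_{K\to\infty}\frac{a_1(Kx)^2}{a_0(Kx)\,a_2(Kx)}=\frac{F_1(x)^2}{F_0(x)F_2(x)}<2
\]
by Theorem~\ref{ThPsi}.
\end{proof}

\section{Large genus}\label{LARGE}

Here we prove case~i) of Theorem~\ref{ThMain}. By Lemma~\ref{LemMom} it is a statement about three consecutive even moments of $\rho$. We study these by exponential tilting. Lemma~\ref{LemReg} shows that the factor $u^{1-n}\Pi(u)$ in~\eqref{FACT} is invisible on the relevant scale.

Put $\ell(v)=\log\mS(v)$. Then
\[
\ell'(v)=\sum_{k\geq1}\frac{2v}{v^2+4\pi^2k^2},\qquad v^2\ell''(v)=1-\mS(v)^{-2}.
\]
These formulas have three consequences for $v>0$:
\begin{enumerate}
\item[a)] $v\ell'(v)$ increases from $0$ to $\infty$;
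\item[b)] $0<v\ell''(v)\leq\ell'(v)$;
\item[c)] $\log\ell''(v)$ is a uniformly continuous function of $\log v$.
\end{enumerate}
For c), note that $\ell''$ is positive and continuous, tends to $1/12$ at $0$, and is asymptotic to $v^{-2}$ at infinity.

\begin{proof}[Proof of Theorem~\ref{ThMain}, case i)]
Suppose that no constant $C$ works. Then there is a sequence of pairs $(g,\mu)$ with $d\geq2$ that violate~\eqref{LC} and satisfy $g/n^2\to\infty$. All limits below are taken along this sequence. Put $\epsilon=(2g)^{-1/2}$, so that $n\epsilon\to0$.

\emph{Step 1: a central limit theorem.}
By a), we can choose $u>0$ such that $v=ud$ satisfies
\[
(d-1)\,v\,\ell'(v)=2g .
\]
By b), after passing to a subsequence, $v\ell''(v)/\ell'(v)\to\theta$ for some $\theta\in[0,1]$. Let $\xi$ be a random variable with law $e^{ux}d\rho(x)/L_\mu(u)$. Define $Y$ by
\[
u\xi=2g(1+\epsilon Y).
\]
For fixed $t\in\R$ we have $\Ex\,e^{tY}=e^{-t/\epsilon}L_\mu(u(1+\epsilon t))/L_\mu(u)$. By~\eqref{FACT} and Lemma~\ref{LemReg},
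\[
\log\Ex\,e^{tY}=(d-1)\big[\ell(v(1+\epsilon t))-\ell(v)\big]-\frac t\epsilon+O(n\epsilon|t|).
\]
Expand $\ell$ to second order. The linear term cancels $t/\epsilon$ by the choice of $u$. By c), the quadratic term tends to $\theta t^2/2$. Hence $\Ex\,e^{tY}\to e^{\theta t^2/2}$ for every $t$.

It follows that $Y$ converges in law to a centered Gaussian of variance $\theta$, which may be degenerate, and that all moments of $Y$ stay bounded.

\emph{Step 2: the moments of $\rho$.}
Let $M_k=\int x^{2k}d\rho$. By symmetry, $M_k=2\int_{x>0}x^{2k}d\rho$ for $k\geq1$. Put
\[
A=\big(\max(1+\epsilon Y,0)\big)^{2g-2}e^{-Y/\epsilon},\qquad T=(1+\epsilon Y)^2 .
\]
Then $M_{g-1+j}=c\,(2g/u)^{2j}\,\Ex[AT^j]$ for $j=0,1,2$, with $c>0$ independent of $j$. Let primes denote an independent copy. We obtain
\begin{equation}\label{RATIO}
\frac{M_{g-1}M_{g+1}}{M_g^2}-1=\frac{\Ex\big[AA'(T-T')^2\big]}{2\,\Ex[AT]^2}.
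\end{equation}

Where $1+\epsilon Y>0$, the inequality $1+\epsilon Y\leq e^{\epsilon Y}$ gives $A\leq e^{-2\epsilon Y}\leq e^2$. Elsewhere $A=0$. As a function of $Y$, $A$ tends to $e^{-Y^2/2}$ locally uniformly. Also,
\[
(T-T')/\epsilon=(Y-Y')\big(2+\epsilon(Y+Y')\big).
\]
So Step~1 allows us to pass to the limit in~\eqref{RATIO}. A Gaussian of variance $\theta$, reweighted by $e^{-Y^2/2}$, has variance $\theta/(1+\theta)$. Therefore
\[
\frac1{\epsilon^2}\Big(\frac{M_{g-1}M_{g+1}}{M_g^2}-1\Big)\ \longrightarrow\ \frac{4\theta}{1+\theta}\leq2 .
\]

\emph{Step 3: conclusion.}
Since $a_k=M_k/(2k)!$, the failure of~\eqref{LC} means that
\[
\frac{M_{g-1}M_{g+1}}{M_g^2}\geq\frac{(2g+2)(2g+1)}{2g(2g-1)}\geq\Big(1+\frac1g\Big)^2\geq1+4\epsilon^2 .
\]
This contradicts Step~2.
\end{proof}

\section{Profiles with a long cycle}\label{LONG}

For case~ii) we return to the moduli space of curves and compare the ELSV integral with its top degree part.

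\begin{lem}\label{LemHodge}
If $\mu_1\geq g(g+1)$, then
\[
\Big|\frac{P_g(\mu)}{F_g(\mu)}-1\Big|\leq\frac{g(g+1)}{\mu_1}.
\]
\end{lem}

\begin{proof}
For $g=0$ there is nothing to prove. Let $g\geq1$, and put $\gamma=g(g+1)/2$ and $D=3g-3+n$.

The classes $\psi_i$ and the Hodge bundle $\mathbb E$ are nef on $\Mb_{g,n}$. For a nef bundle one has $0\leq c_j\cdot N\leq c_1^j\cdot N$ whenever $N$ is a product of nef divisor classes of complementary degree~\cite{FL,DPS}. We apply this on a finite cover of $\Mb_{g,n}$ by a projective variety.

Let $\mathbb L_1$ be the cotangent line at the first marked point. The Wronskian at this point is a section of $\mathbb L_1^{\otimes\gamma}\otimes(\det\mathbb E)^{-1}$ on $\Mb_{g,n}$. It does not vanish identically, because a general point of a smooth curve is not a Weierstrass point. Hence $\gamma\psi_1-\lambda_1$ is effective. Replacing the factors $\lambda_1$ by $\gamma\psi_1$ one at a time, we get
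\[
0\leq\int\lambda_jN\leq\int\lambda_1^jN\leq\gamma^j\int\psi_1^jN
\]
for every monomial $N$ of degree $D-j$ in the $\psi$-classes.

Let $N_k$ be the sum of all monomials of degree $k$ in $\mu_1\psi_1,\dots,\mu_n\psi_n$. Every term of $(\mu_1\psi_1)^jN_{D-j}$ is a term of $N_D$, and $\int N_D=F_g(\mu)$. Thus
\[
0\leq\int\lambda_jN_{D-j}\leq(\gamma/\mu_1)^jF_g(\mu).
\]
Since $\gamma/\mu_1\leq1/2$, the sum of $(\gamma/\mu_1)^j$ over $j\geq1$ is at most $2\gamma/\mu_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ThMain}]
Assume ii), and put $\eta=(g+1)(g+2)/\mu_1$, so that $4\eta<1/(g+n)$. Lemma~\ref{LemHodge} applies in genera $g-1$, $g$ and $g+1$, with relative error at most $\eta$. By~\eqref{ELSV} and Theorem~\ref{ThPsi},
\[
\frac{a_g(\mu)^2}{a_{g-1}(\mu)\,a_{g+1}(\mu)}\geq\frac{g+n}{g+n-1}\Big(\frac{1-\eta}{1+\eta}\Big)^2\geq\frac{g+n}{g+n-1}\,(1-4\eta)>1 .
\]
This proves case~ii).

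If $g<Cn^2$, then $4(g+1)(g+2)(g+n)<48C^3n^6$. So the two cases together cover every genus when $\mu_1\geq48C^3n^6$. For fixed $n$, only finitely many pairs $(g,\mu)$ satisfy both $g<Cn^2$ and $\mu_1<48C^3n^6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agg} A.~Aggarwal, \emph{Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials}, Invent. Math. 226 (2021).

\bibitem{Bor} C.~Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann. 205 (1973).

\bibitem{Bur} A.~Buryak, \emph{Double ramification cycles and the $n$-point function for the moduli space of curves}, Mosc. Math. J. 17 (2017).

\bibitem{DPS} J.-P.~Demailly, T.~Peternell, M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).

\bibitem{DYZ} B.~Dubrovin, D.~Yang, D.~Zagier, \emph{Classical Hurwitz numbers and related combinatorics}, Mosc. Math. J. 17 (2017).

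\bibitem{DLPS} P.~Dunin-Barkowski, D.~Lewanski, A.~Popolitov, S.~Shadrin, \emph{Polynomiality of orbifold Hurwitz numbers, spectral curve, and a new proof of the Johnson--Pandharipande--Tseng formula}, J. Lond. Math. Soc. 92 (2015).

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro, A.~Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. 146 (2001).

\bibitem{Fuj} S.~Fujishige, \emph{Submodular functions and optimization}, 2nd ed., Elsevier, 2005.

\bibitem{FL} W.~Fulton, R.~Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. 118 (1983).

\bibitem{GRT} J.~Gross, D.~Robbins, T.~Tucker, \emph{Genus distributions for bouquets of circles}, J. Combin. Theory Ser. B 47 (1989).

\bibitem{Joh} P.~Johnson, \emph{Double Hurwitz numbers via the infinite wedge}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{LX} K.~Liu, H.~Xu, \emph{Balancing tautological intersection numbers}, arXiv:2610.39462.

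\bibitem{Moh} B.~Mohar, \emph{Strong log-convexity of genus sequences}, preprint, 2024.

\bibitem{Ok02} A.~Okounkov, \emph{Generating functions for intersection numbers on moduli spaces of curves}, Int. Math. Res. Not. (2002).

\bibitem{OP06} A.~Okounkov, R.~Pandharipande, \emph{The equivariant Gromov--Witten theory of $\mathbf P^1$}, Ann. of Math. 163 (2006).

\bibitem{Pos} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009).

\bibitem{Rei} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

\bibitem{Sta} R.~Stanley, \emph{Two enumerative results on cycles of permutations}, European J. Combin. 32 (2011).

\end{thebibliography}

\end{document}
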